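\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\gr}{gr}
\newcommand{\C}{\mathcal{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Bounds for reduced initial ideals]{Bounds on the connectedness and projective dimension of reduced initial ideals}
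\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be a homogeneous ideal of height $c\geq 2$ in a polynomial ring $S$ in $n$ variables, and suppose that $S/J$ satisfies Serre's condition $S_2$. We prove that, for every monomial order, $S/\sqrt{\ini J}$ is locally connected in codimension $c-1$. In height two this says that $S/\sqrt{\ini J}$ again satisfies $S_2$, which answers a question of Dao, Huneke and Schweig in that height. In every height we deduce that $\pd(S/\sqrt{\ini J})\leq \frac{c-2}{c-1}\,n+O(\log n)$. Smooth complete intersections show that the codimension $c-1$ and the coefficient $\frac{c-2}{c-1}$ are both optimal.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how much local connectedness and how much depth survive when an arbitrary ideal is replaced by the radical of one of its initial ideals. Throughout, $S=K[x_1,\dots,x_n]$ is a polynomial ring over a field. We start from the problem with which Dao, Huneke and Schweig close their paper \cite[Question 6.6]{DHS}.

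\begin{question}\label{qmain}
For which homogeneous primes $J\subset S$ is there a monomial order such that $S/\sqrt{\ini J}$ satisfies Serre's condition $S_2$?
\end{question}

The question comes from two theorems. Kalkbrener and Sturmfels \cite{KS} proved that $S/\ini J$ is equidimensional and connected in codimension one whenever $J$ is prime. For a square-free monomial ideal, $S_2$ is the local form of that property. In height two the local form is far more restrictive than the global one: by \cite[Corollary 4.10]{DHS} it forces the projective dimension to be logarithmic in $n$.

Earlier work suggests that no local statement should hold unless $\ini J$ is radical. In the radical case, Conca and Varbaro \cite{CV} proved that $S/J$ and $S/\ini J$ have the same depth and satisfy the same Serre conditions. In general, Varbaro \cite{V} showed that the global connectedness statement holds for Cohen--Macaulay ideals as well as primes. However, he also found a normal complete intersection of height three for which $S/\sqrt{\ini J}$ fails $S_2$ \cite[Example 2.14]{V}, and \cite{CV} contains determinantal examples of larger height for which $S/\sqrt{\ini J}$ is not Cohen--Macaulay.

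We show that there is nevertheless a local theorem, with no hypothesis on the order or on the multiplicities of $\ini J$. If $J$ has height $c\geq2$ and $S/J$ satisfies $S_2$, then $S/\sqrt{\ini J}$ is locally connected in codimension $c-1$ (Theorem \ref{gapfree}). For $c=2$ this gives (Corollary \ref{height2})
\[
S/J \text{ satisfies } S_2 \quad\Longrightarrow\quad S/\sqrt{\ini J}\text{ satisfies } S_2 \text{ for every monomial order.}
\]
So in height two, every order works in Question \ref{qmain} for every normal or Cohen--Macaulay prime, and the logarithmic bound of \cite{DHS} applies to all of their reduced initial ideals.

In arbitrary height we prove (Theorem \ref{pdbound}) that
\begin{equation}\label{intro}
\pd\bigl(S/\sqrt{\ini J}\bigr)\ \leq\ \frac{c-2}{c-1}\,n+2c\ln n+2 .
\end{equation}
For comparison, Faltings' theorem \cite{F}, together with \cite{L}, gives the bound $n-\lfloor (n-1)/c\rfloor$ for all square-free monomial ideals of big height $c$. Thus the hypothesis on $S/J$ lowers the effective height by one. It lowers it by exactly one: for every $c$ and every $n\geq 2c$ there is a smooth complete intersection for which the left side of \eqref{intro} is at least $\frac{c-2}{c-1}n-c+3$ (Theorem \ref{sharp}). A bound with the same leading term holds without Serre's condition, as long as the cohomological dimension or the projective dimension of $J$ is bounded.

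These results have two limits. They concern $\sqrt{\ini J}$ and give no upper bound for the cohomological dimension of $J$ itself, so Questions 1.1 and 6.5 of \cite{DHS} are not settled here. Also, for $c\geq3$ we show that some orders fail in Question \ref{qmain}, but we do not decide whether a good order always exists for a normal prime.

Section 2 fixes notation and proves a splitting lemma for degenerations. Like \cite{V}, it applies Grothendieck's connectedness theorem to the homogenized ideal, but we do so after completing at a point of the special fiber.

In Section 3 we combine that lemma with the principle that branches which meet properly in a special fiber must still meet in the general fiber. This principle is classical in the study of double points; compare \cite{FH}. It yields the connectedness theorem, an analogue for tangent cones, and a bound for the induced matchings among the minimal primes of $\ini J$.

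Section 4 is combinatorial. It bounds the regularity of a clutter in terms of its induced matchings, by a recursion that extends the one used for graphs in \cite{DHS}. Other regularity bounds for clutters in terms of matchings can be found in \cite{HW}.

Section 5 contains the bounds on projective dimension and the examples, and Section 6 lists some problems that remain.

\section{Preliminaries}

All ideals $J\subset S$ are homogeneous, proper and nonzero, and $\ini J$ is the initial ideal for a fixed but arbitrary monomial order. The \emph{big height} of $J$ is the largest height of a minimal prime of $J$. We write $\cd(J,S)=\max\{i: H^i_J(S)\neq0\}$.

A \emph{clutter} $\C$ on a finite vertex set is a family of nonempty subsets, called edges, none of which contains another. Its edge ideal $I(\C)$ is generated by the monomials $\prod_{i\in e}x_i$ for $e\in\C$.

\begin{definition}
An \emph{induced matching} of $\C$ is a set of pairwise disjoint edges whose union contains no other edge. We call it an \emph{induced $c$-matching} if all its edges have $c$ elements, and we let $\nu_c(\C)$ be the largest size of an induced $c$-matching. A clutter whose edges all have $c$ elements is \emph{gap-free} if $\nu_c(\C)\leq1$.
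\end{definition}

\begin{definition}
The \emph{initial clutter} $\C(J)$ has vertex set $\{1,\dots,n\}$. Its edges are the sets $e$ for which $(x_e):=(x_i:i\in e)$ is a minimal prime of $\ini J$.
\end{definition}

The ideal $I(\C(J))$ is the Alexander dual of $\sqrt{\ini J}$. Terai's formula \cite{Te} therefore reads
\begin{equation}\label{terai}
\pd\bigl(S/\sqrt{\ini J}\bigr)=\reg\bigl(S/I(\C(J))\bigr)+1 .
\end{equation}
If all edges of $\C(J)$ have two elements, then $S/\sqrt{\ini J}$ satisfies $S_2$ if and only if the graph $\C(J)$ is gap-free \cite[Theorem 2.7]{DHS}.

We recall the usual flat family; see \cite[Section 15.8]{E} and \cite[Chapter 1]{St}. For a weight vector $\omega\in\mathbb{N}^n$, let $\widetilde J\subset S[t]$ be generated by the polynomials
\[
\widetilde f=t^{\deg_\omega f}f(t^{-\omega_1}x_1,\dots,t^{-\omega_n}x_n),\qquad f\in J .
\]
Then $t$ is a nonzerodivisor on $S[t]/\widetilde J$, and $(\widetilde J,t)=(\ini_\omega J,t)$. Moreover, $\widetilde J\,S[t^{\pm1}]$ is the image of $JS[t^{\pm1}]$ under the automorphism $x_i\mapsto t^{-\omega_i}x_i$. Unless stated otherwise, $\omega$ is chosen so that $\ini_\omega J=\ini J$.

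In particular, the minimal primes of $\widetilde J$ do not contain $t$ and have the same heights as those of $J$. By the principal ideal theorem, the size of each edge of $\C(J)$ is the height of some minimal prime of $J$.

The \emph{punctured spectrum} of a local ring is its spectrum with the closed point removed. We use the following four classical results.

\begin{theorem}\label{classical}\leavevmode
\begin{enumerate}
\item {\rm(Grothendieck \cite[Expos\'e XIII]{G}; see also \cite[Chapter 19]{BS}.)} Let $B$ be a complete Noetherian local domain of dimension $d$, and let $t$ be a nonunit. Then $\Spec(B/tB)$ stays connected when a closed set of dimension at most $d-3$ is removed.
\item {\rm(Hartshorne \cite{Ha}.)} A Noetherian local ring of depth at least two has connected punctured spectrum. A catenary local ring satisfying $S_2$ is equidimensional.
\item {\rm(Serre \cite[Chapter V]{Se}.)} If $\fp$ and $\fp'$ are primes of a regular local ring, then every minimal prime of $\fp+\fp'$ has height at most $\hgt\fp+\hgt\fp'$.
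\item {\rm(Hartshorne--Lichtenbaum; see \cite[Chapter 8]{BS}.)} If $A$ is a regular local ring of dimension $d$ and $\dim A/\fa>0$, then $H^d_\fa(A)=0$.
\end{enumerate}
\end{theorem}

The next lemma says that pieces of a special fiber which meet in codimension at least two deform separately.

\begin{lemma}\label{split}
Let $(A,\m)$ be a complete regular local ring and let $t\in\m$. Let $\fa$ be an ideal whose minimal primes all have height $c$ and do not contain $t$. Suppose that
\[
V(\fa+tA)=Y_1\cup\dots\cup Y_r,
\]
where each $Y_i$ is a nonempty union of irreducible components and $\dim(Y_i\cap Y_j)\leq\dim A-c-3$ for $i\neq j$. Then $\sqrt\fa=\fa_1\cap\dots\cap\fa_r$, where each $\fa_i$ is an intersection of minimal primes of $\fa$ and $V(\fa_i+tA)=Y_i$.
\end{lemma}

\begin{proof}
Put $d=\dim A-c$. If $P$ is a minimal prime of $\fa$, then $A/P$ is a complete domain of dimension $d$, and every component of $V(P+tA)$ has dimension $d-1$. Hence the components of $V(\fa+tA)$ are exactly the components of the various sets $V(P+tA)$. Each of them lies in exactly one $Y_i$.

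Remove from $V(P+tA)$ the union of the sets $Y_i\cap Y_j$ with $i\neq j$. No component disappears, and what remains is the disjoint union of its intersections with the $Y_i$. It is connected by Theorem \ref{classical}(1), so $V(P+tA)$ lies in a single $Y_i$. Now let $\fa_i$ be the intersection of those $P$ for which $V(P+tA)\subseteq Y_i$.
\end{proof}

\section{Gap-free initial ideals}

The main result of this section is a local version of the Kalkbrener--Sturmfels theorem.

\begin{theorem}\label{gapfree}
Let $J\subset S$ have height $c\geq2$, and suppose that $S/J$ satisfies $S_2$. Then $\C(J)$ is gap-free for every monomial order.

Consequently $X=V(\ini J)$ is locally connected in codimension $c-1$. More precisely, any two components of $X$ through a point either meet in codimension at most $c-1$ in $X$, or both meet a third component through that point in codimension at most $c-1$.
\end{theorem}

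We deduce it from a statement about arbitrary one-parameter families.

\begin{proposition}\label{connected}
Let $(A,\m)$ be a regular local ring of dimension $2c+1$, where $c\geq2$, and let $t\in\m$. Let $\fa$ be an ideal whose minimal primes all have height $c$ and do not contain $t$. If $(A/\fa)_t$ satisfies $S_2$, then $A/(\fa+tA)$ has connected punctured spectrum.
\end{proposition}

\begin{proof}
The map $A\to\widehat A$ is flat, and its fibers are Cohen--Macaulay because $\widehat A$ is. So the hypotheses pass to $\widehat A$, and a disconnection of the punctured spectrum does too. We may therefore assume that $A$ is complete.

Suppose that $V(\fa+tA)=Y_1\cup Y_2$, where $Y_1$ and $Y_2$ are nonempty unions of components and $Y_1\cap Y_2=\{\m\}$. Since $\dim A-c-3=c-2\geq0$, Lemma \ref{split} gives $\sqrt\fa=\fa_1\cap\fa_2$ with $V(\fa_i+tA)=Y_i$.

Let $Q$ be a minimal prime of $\fa_1+\fa_2$. Theorem \ref{classical}(3) gives $\hgt Q\leq 2c$, so $Q\neq\m$. The ideal $\fa_1+\fa_2+tA$ is $\m$-primary. Hence $t\notin Q$ and $\dim A/Q=1$, that is, $\hgt Q=2c$.

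The local ring $(A/\fa)_Q$ thus has dimension $c\geq2$, and it satisfies $S_2$ because $t\notin Q$. So its depth is at least two. But its spectrum is the union of $V(\fa_1A_Q)$ and $V(\fa_2A_Q)$, which both have dimension $c$ and meet only in the closed point. This contradicts Theorem \ref{classical}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{gapfree}]
By Theorem \ref{classical}(2) all minimal primes of $J$ have height $c$, so all edges of $\C(J)$ have $c$ elements. Suppose that $\{e,e'\}$ is an induced matching. Let $A$ be the localization of $S[t]$ at the prime $(x_{e\cup e'},t)$, which has height $2c+1$, and let $\fa=\widetilde JA$.

The ring $(A/\fa)_t$ is a localization of a ring isomorphic to $(S/J)[t^{\pm1}]$, so it satisfies $S_2$. Since the matching is induced, the only minimal primes of $\fa+tA$ are $(x_e,t)$ and $(x_{e'},t)$. Their sum is the maximal ideal. So $A/(\fa+tA)$ has disconnected punctured spectrum, contrary to Proposition \ref{connected}.

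For the last assertion, note that $V(x_e)$ and $V(x_{e'})$ meet in codimension $|e\setminus e'|$ in $X$. This is at most $c-1$ unless $e$ and $e'$ are disjoint. In that case there is a third edge $g\subset e\cup e'$. It meets both $e$ and $e'$, and $V(x_g)\supset V(x_e)\cap V(x_{e'})$.
\end{proof}

\begin{corollary}\label{height2}
If $J\subset S$ has height two and $S/J$ satisfies $S_2$, then $S/\sqrt{\ini J}$ satisfies $S_2$ for every monomial order.
\end{corollary}

\begin{proof}
The graph $\C(J)$ is gap-free by Theorem \ref{gapfree}.
\end{proof}

Proposition \ref{connected} does not require a monomial special fiber. Here is one other application.

\begin{corollary}
Let $(B,\mathfrak n)$ be a regular local ring, and let $\fb$ be an ideal of height two such that $B/\fb$ satisfies $S_2$. Then every localization of the tangent cone $\gr_{\mathfrak n}(B/\fb)$ at a prime is connected in codimension one.
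\end{corollary}

\begin{proof}
Let $T=B[t,\mathfrak nt^{-1}]$ and $\fa=\fb T_t\cap T$. The ring $T$ is regular, since $T_t=B[t^{\pm1}]$ and $T/tT=\gr_{\mathfrak n}B$ are. The minimal primes of $\fa$ have height two and do not contain $t$, and $T/(\fa+tT)=\gr_{\mathfrak n}(B/\fb)$.

Suppose that the components through some point of the tangent cone fall into two nonempty groups, defined by ideals $\fb_1,\fb_2\subset\gr_{\mathfrak n}B$, which meet in codimension at least two near that point. Choose a minimal prime $\fq$ of $\fb_1+\fb_2$ contained in that point. By Theorem \ref{classical}(3) it has height exactly four, and the tangent cone has disconnected punctured spectrum at $\fq$. This contradicts Proposition \ref{connected}, applied to $T$ localized at the preimage of $\fq$.
\end{proof}

Without Serre's condition the initial clutter may have larger induced matchings. We show next that each of them is detected by the local cohomology of $J$.

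\begin{theorem}\label{matching}
Let $J\subset S$ have big height $c\geq2$. If $\C(J)$ has an induced $c$-matching with $r\geq1$ edges, then
\[
H_J^{r(c-1)+1}(S)\neq0\qquad\text{and}\qquad \pd(S/J)\geq r(c-1)+1 .
\]
\end{theorem}

\begin{proof}
Let $e_1,\dots,e_r$ be the matching and let $W$ be its union. Let $A=L[[x_W,t]]$ be the completion of $S[t]$ at $(x_W,t)$, where $L=K(x_j:j\notin W)$. Put $\bar A=A/tA$ and $\fa=\widetilde JA$.

The minimal primes of $\fa+tA$ are the primes $\fp_i=(x_{e_i},t)$. By flatness, a minimal prime $P$ of $\fa$ has height at most $c$ and does not contain $t$. Every minimal prime of $P+tA$ has height $\hgt P+1$ and contains some $\fp_i$, so $\hgt P=c$. For $i\neq j$ we have
\[
\dim V(\fp_i+\fp_j)=rc-2c\leq\dim A-c-3 .
\]
Lemma \ref{split} now gives $\sqrt\fa=\fa_1\cap\dots\cap\fa_r$ with $\sqrt{\fa_i+tA}=\fp_i$. Put $\fb=\fa_1+\dots+\fa_r$, so that $\fb\bar A$ is primary to the maximal ideal of $\bar A$.

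We first claim that the natural map
\begin{equation}\label{onto}
H^c_{\fa_i}(A)\longrightarrow H^c_{\fa_i}(\bar A)=H^c_{(x_{e_i})}(\bar A)
\end{equation}
is surjective. Its cokernel embeds in $H^{c+1}_{\fa_i}(A)$, which vanishes at $\fp_i$ by Theorem \ref{classical}(4). The target does not vanish at $\fp_i$, so the image is nonzero. The divided power derivatives $\frac1{k!}\frac{\partial^k}{\partial x_j^k}$, for $j\in W$, act on $A$ and commute with $t$. They act compatibly on the \v Cech complexes of $A$ and $\bar A$, so they preserve the image.

Take a nonzero element of the image. Multiplying by a monomial turns it into $h/\prod_{j\in e_i}x_j$ with $0\neq h\in L[[x_{W\setminus e_i}]]$. A divided power derivative turns $h$ into a unit, so the image contains $1/\prod_{j\in e_i}x_j$. The derivatives of this element generate the target, which proves the claim.

Let $C_i$ be the \v Cech complex on generators of $\fa_i$, with $C_i^0=A$. Then $C_1\otimes\dots\otimes C_r$ is the \v Cech complex on generators of $\fb$, and we obtain a product map
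\[
\pi\colon H^c_{\fa_1}(A)\otimes_A\dots\otimes_A H^c_{\fa_r}(A)\longrightarrow H^{rc}_\fb(A).
\]
The corresponding map over $\bar A$ is an isomorphism onto $H^{rc}_\fb(\bar A)\neq0$. Since the maps \eqref{onto} are surjective, $\pi\neq0$. Also, $t$ is a nonzerodivisor on $H^{rc}_\fb(A)$, because $H^{rc-1}_\fb(\bar A)=0$. So $\pi$ remains nonzero after inverting $t$.

Since $c\geq2$, the inclusion $C_i^{\geq1}\subset C_i$ induces an isomorphism on $H^c$. Hence $\pi$ factors through
\[
H^{rc}\bigl(C_1^{\geq1}\otimes\dots\otimes C_r^{\geq1}\bigr).
\]
Up to a shift by one, $C_i^{\geq1}$ computes the cohomology of the structure sheaf on $U_i=\Spec A\setminus V(\fa_i)$. So, up to a shift by $r$, the tensor product computes the cohomology on $U=\bigcap_i U_i=\Spec A\setminus V(\fa)$. The displayed module is therefore
\[
H^{r(c-1)}(U,\mathcal O_U)=H^{r(c-1)+1}_\fa(A),
\]
and we conclude that $H^{r(c-1)+1}_\fa(A)_t\neq0$. The ideal $\fa A_t$ is the extension of $J$ along the flat map $S\to A_t$ given by $x_j\mapsto t^{-\omega_j}x_j$. Thus $H_J^{r(c-1)+1}(S)\neq0$.

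In positive characteristic $\cd(J,S)\leq\pd(S/J)$ by \cite[Proposition III.4.1]{PS}, and the second assertion follows. In characteristic zero, choose a finitely generated subring $\Lambda\subset K$ over which the reduced Gr\"obner basis of $J$ and a minimal free resolution of $S/J$ are defined. After inverting one element of $\Lambda$, reduction modulo any maximal ideal preserves the initial ideal, the big height and the exactness of the resolution. So the second assertion follows from the case of positive characteristic.
\end{proof}

\section{Bounding the regularity}

We now turn to clutters. For gap-free graphs the following theorem gives a logarithmic bound, as in \cite{DHS}. For larger edges it lowers the coefficient of $n$ from $\frac{c-1}{c}$ to $\frac{c-2}{c-1}$.

\begin{theorem}\label{regbound}
Let $c\geq2$, and let $\C$ be a clutter on $n\geq1$ vertices whose edges have at most $c$ elements. If $\nu_c(\C)\leq\nu$, then
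\[
\reg\bigl(S/I(\C)\bigr)\leq\frac{c-2}{c-1}\,n+\nu+c\,\nu(\nu+1)\ln n .
\]
\end{theorem}

The proof removes the vertices of an edge one at a time and keeps track of a potential, which we define first. Write $\rho(\C)=\reg(S/I(\C))$.

\begin{definition}
For $k\geq1$, let $m_k(\C)$ be the number of induced $c$-matchings of $\C$ with $k$ edges. Put
\[
\lambda(\C)=\sum_{k=1}^{\nu_c(\C)}\Bigl(1+\log_{\frac c{c-1}}m_k(\C)\Bigr).
\]
\end{definition}

Let $e=\{v_1,\dots,v_s\}$ be an edge of $\C$, with its vertices in a chosen order. For $0\leq i\leq s-1$, let $\C_i$ be the clutter on the vertices other than $v_1,\dots,v_{i+1}$ whose edges are the minimal members of
\[
\bigl\{\,g\setminus\{v_1,\dots,v_i\}\ :\ g\in\C,\ v_{i+1}\notin g\,\bigr\}.
\]
These sets are nonempty, because no edge is properly contained in $e$.

\begin{lemma}\label{recursion}
With this notation, the following hold.
\begin{enumerate}
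\item $\rho(\C)\leq\max\{\,i+\rho(\C_i):0\leq i\leq s-1\,\}$.
\item $\lambda(\C_i)\leq\lambda(\C)$ for every $i$.
\item If $s=c$, then $e$ can be ordered so that $\lambda(\C_{c-1})\leq\lambda(\C)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $I_i=I(\C):x_{v_1}\cdots x_{v_i}$. As in \cite[Lemma 2.10]{DHS}, we use the exact sequences
\[
0\longrightarrow (S/I_{i+1})(-1)\longrightarrow S/I_i\longrightarrow S/(I_i,x_{v_{i+1}})\longrightarrow0 .
\]
The right-hand term is the quotient ring defined by $\C_i$ with the free variables $x_{v_1},\dots,x_{v_i}$ adjoined, so it has regularity $\rho(\C_i)$. Since $I_0=I(\C)$ and $I_s=S$, the inequality follows.

(2) Let $M$ be an induced $c$-matching of $\C_i$. Its edges have $c$ elements, so they are edges of $\C$. An edge $g$ of $\C$ contained in $\bigcup M$ avoids $v_1,\dots,v_{i+1}$, so it contains an edge of $\C_i$. That edge belongs to $M$, and it equals $g$ because $\C$ is a clutter. Hence $M$ is an induced $c$-matching of $\C$. This gives $m_k(\C_i)\leq m_k(\C)$ for all $k$.

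(3) The clutter $\C_{c-1}$ depends only on the last vertex $u$ of $e$, so we denote it by $\C^u$. Put $k=\nu_c(\C)$. Then $k\geq1$, since $\{e\}$ is an induced $c$-matching. We claim that every induced $c$-matching $M$ of $\C$ with $k$ edges fails to be an induced matching of $\C^u$ for at least one $u\in e$.

This is clear if $\bigcup M$ meets $e$. Otherwise $M\cup\{e\}$ is a matching, and it is not induced because $k$ is maximal. So there is an edge $g\subset e\cup\bigcup M$ that is not in $M\cup\{e\}$. It meets $e$ because $M$ is induced, and it does not contain $e$ because $\C$ is a clutter. Choose $u\in e\setminus g$. Then $g\setminus e$ is a subset of $\bigcup M$ with fewer than $c$ elements, and it contains an edge of $\C^u$. This proves the claim.

By the claim and the proof of (2), some $u\in e$ satisfies $m_k(\C^u)\leq\frac{c-1}c\,m_k(\C)$. For this $u$, the $k$th summand of $\lambda$ either decreases by at least one or disappears, and it was at least one to begin with. No other summand increases.
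\end{proof}

\begin{proof}[Proof of Theorem \ref{regbound}]
Put $\alpha=\frac{c-2}{c-1}$. We prove by induction on $n\geq0$ that
\begin{equation}\label{potential}
\rho(\C)\leq\alpha n+\frac{\lambda(\C)}{c-1}.
\end{equation}
If $\C$ has no edges, then $\rho(\C)=0$. Otherwise choose an edge $e$, and if it has $c$ elements, order it as in Lemma \ref{recursion}(3). The clutter $\C_i$ has $n-i-1$ vertices.

For $i\leq c-2$ we have $i\leq\alpha(i+1)$. By induction and Lemma \ref{recursion}(2),
\[
i+\rho(\C_i)\leq i+\alpha(n-i-1)+\frac{\lambda(\C)}{c-1}\leq\alpha n+\frac{\lambda(\C)}{c-1}.
\]
The value $i=c-1$ occurs only when $e$ has $c$ elements. Since $c-1=\alpha c+\frac1{c-1}$, induction and Lemma \ref{recursion}(3) give
\[
c-1+\rho(\C_{c-1})\leq c-1+\alpha(n-c)+\frac{\lambda(\C)-1}{c-1}=\alpha n+\frac{\lambda(\C)}{c-1}.
\]
Lemma \ref{recursion}(1) now yields \eqref{potential}.

Finally, $m_k(\C)\leq n^{ck}$ and $\ln\frac c{c-1}\geq\frac1c$. Hence $\lambda(\C)\leq\nu+c^2\binom{\nu+1}2\ln n$. Dividing by $c-1$ and using $\frac c{c-1}\leq2$ gives the stated bound.
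\end{proof}

\section{Bounding the projective dimension}

Alexander duality turns the results of the last two sections into bounds for reduced initial ideals.

\begin{theorem}\label{pdbound}
Let $J\subset S$ have big height $c\geq2$, and fix any monomial order.
\begin{enumerate}
\item If $S/J$ satisfies $S_2$, then
\[
\pd\bigl(S/\sqrt{\ini J}\bigr)\leq\frac{c-2}{c-1}\,n+2c\ln n+2 .
\]
\item In general, put $q=\min\{\cd(J,S),\pd(S/J)\}$ and $\nu=\lfloor\frac{q-1}{c-1}\rfloor$. Then
\[
\pd\bigl(S/\sqrt{\ini J}\bigr)\leq\frac{c-2}{c-1}\,n+c\,\nu(\nu+1)\ln n+\nu+1 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The edges of $\C(J)$ have at most $c$ elements. In case (1) we have $\nu_c(\C(J))\leq1$ by Theorem \ref{gapfree}. In case (2) we have $\nu_c(\C(J))\leq\nu$ by Theorem \ref{matching}. Apply Theorem \ref{regbound} and \eqref{terai}.
\end{proof}

For $c=2$ the linear term vanishes, and the second part takes the following form.

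\begin{corollary}\label{log}
If $J\subset S$ has big height two and $\pd(S/J)=p$, then for every monomial order
\[
\pd\bigl(S/\sqrt{\ini J}\bigr)\leq 2p(p-1)\ln n+p .
\]
\end{corollary}

In height two under $S_2$, Corollary \ref{height2} also lets one apply \cite[Corollary 4.10]{DHS}, which has a smaller constant in front of $\ln n$.

We now show that Theorem \ref{gapfree} and the leading term in Theorem \ref{pdbound} cannot be improved, even for smooth complete intersections. The idea is to place $r$ independent linear spaces of codimension $c-1$ in $r$ parallel hyperplanes, where they are disjoint, and then to let the hyperplanes come together.

\begin{theorem}\label{sharp}
Let $K$ have characteristic zero, let $c\geq2$, and let $n\geq2c$. There are a prime ideal $J\subset S$, defining a smooth complete intersection of codimension $c$ in $\mathbb P^{n-1}$, and a monomial order with the following properties.
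\begin{enumerate}
\item Some localization of $S/\sqrt{\ini J}$ has exactly two components, both of dimension $c-1$, and they meet only in the closed point. In particular, $S/\sqrt{\ini J}$ fails $S_2$ if $c\geq3$.
\item $\pd\bigl(S/\sqrt{\ini J}\bigr)\geq\frac{c-2}{c-1}\,n-c+3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $r=\lfloor\frac{n-2}{c-1}\rfloor\geq2$. Call two of the variables $w$ and $u$, and call the others the $y$-variables. Among the latter choose distinct variables $y_{ia}$ for $1\leq i\leq r$ and $1\leq a\leq c-1$. Let $\ell_i=w-iu$, and let $g_0,\dots,g_{c-1}$ be general forms of degree $r$ in all the $y$-variables. Define
\[
F_0=\ell_1\cdots\ell_r,\qquad F_a=\sum_{i=1}^r y_{ia}\prod_{j\neq i}\ell_j\quad(1\leq a\leq c-1),
\]
and let $J=(F_0+g_0,\dots,F_{c-1}+g_{c-1})$.

Let $\Gamma\subset\mathbb P^{n-1}$ be the line on which all $y$-variables vanish. The linear system spanned by $F_a$ and the forms of degree $r$ in the $y$-variables has no base points outside $\Gamma$. By Bertini's theorem, the projective scheme defined by $J$ is smooth of codimension $c$ outside $\Gamma$. It meets $\Gamma$ in the $r$ points $\ell_i=0$. At the $i$th point, the differentials of the $c$ equations are nonzero multiples of $d\ell_i,dy_{i1},\dots,dy_{i,c-1}$, so it is smooth there too. Thus $J$ defines a smooth complete intersection of positive dimension, and so $J$ is prime.

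Let $\gamma$ be the weight vector giving weight $1$ to $w$ and $u$, and weight $0$ to the $y$-variables. Order monomials first by $\gamma$-weight, and then lexicographically with $w$ the largest variable. Then $\ini J=\ini(\ini_\gamma J)$.

Let $\widetilde J$ be the family associated with $\gamma$. Let $Z\subset\Spec S[t]$ be the zero set of the $c$ polynomials
\[
F_0+t^rg_0,\qquad F_a+t^{r-1}g_a\quad(1\leq a\leq c-1).
\]
It agrees with $V(\widetilde J)$ where $t\neq0$, and each of its components has codimension at most $c$. Put $P_i=(\ell_i,y_{i1},\dots,y_{i,c-1})$. On the open set $u\neq0$, the intersection $Z\cap V(t)$ is the union of the sets $V(P_i,t)$, which has codimension $c+1$. So no component of $Z$ meeting that open set lies in $V(t)$, and $Z$ agrees with $V(\widetilde J)$ where $u\neq0$. It follows that
\[
\sqrt{\ini_\gamma J}=P_1\cap\dots\cap P_r\cap Q
\]
for some ideal $Q$ containing $u$.

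For any ideals $J_1$ and $J_2$ we have
\[
\ini(J_1)\ini(J_2)\subseteq\ini(J_1\cap J_2)\subseteq\ini(J_1)\cap\ini(J_2).
\]
So the operation $\sqrt{\ini(-)}$ commutes with finite intersections, and it depends only on the radical of its argument. Put $B_i=(y_{i1},\dots,y_{i,c-1})$. Since $\ini P_i=(w)+B_i$ and $u\in\ini Q$, we obtain
\begin{equation}\label{localized}
\sqrt{\ini J}\;S_u=\bigl((w)+B_1\cap\dots\cap B_r\bigr)S_u .
\end{equation}
Localizing further at $(w)+B_1+B_2$ proves (1).

The ideals $B_i$ involve disjoint sets of variables. So their intersection is their product, and it is minimally resolved by the tensor product of their resolutions, each of which has length $c-2$. The quotient by the ideal in \eqref{localized} therefore has projective dimension $r(c-2)+2$. Localization does not increase projective dimension, and $r\geq\frac{n-c}{c-1}$. Hence
\[
\pd\bigl(S/\sqrt{\ini J}\bigr)\geq\frac{(c-2)(n-c)}{c-1}+2\geq\frac{c-2}{c-1}\,n-c+3 .\qedhere
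\]
\end{proof}

\begin{remark}
Fix $c\geq2$ and a field of characteristic zero. By Theorems \ref{pdbound} and \ref{sharp}, the maximum of $\pd(S/\sqrt{\ini J})$ over all orders and all $J$ of height $c$ is
\[
\frac{c-2}{c-1}\,n+O(\log n),
\]
whether $S/J$ is required to be $S_2$, normal, Cohen--Macaulay, or a smooth complete intersection. Thus height two is the only height $c\geq2$ in which any of these hypotheses forces a sublinear bound.

It is instructive to compare this with the sharp bound of Dao and Vu \cite{DV} for square-free monomial ideals that themselves satisfy $S_2$, whose leading term is $\frac{c-1}{c+1}n$. The two coefficients agree for $c=3$. For $c\geq4$ and large $n$, a reduced initial ideal of a smooth complete intersection can have larger projective dimension than any square-free monomial ideal of the same height satisfying $S_2$.
\end{remark}

\section{Some open questions}

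Corollary \ref{height2} treats only the first nontrivial Serre condition. By \cite[Theorem 2.7]{DHS}, the higher conditions ask that the complement of the graph $\C(J)$ have no short induced cycles, and Cohen--Macaulayness asks that it be chordal.

\begin{question}\label{qCM}
Let $J$ have height two. If $S/J$ satisfies $S_k$, does $S/\sqrt{\ini J}$ satisfy $S_k$? In particular, is $S/\sqrt{\ini J}$ Cohen--Macaulay whenever $S/J$ is?
\end{question}

A positive answer would complement a theorem of Taylor \cite{Ta}, according to which every Cohen--Macaulay square-free monomial ideal of height two is the reduced initial ideal of a prime. The proof of Proposition \ref{connected} does not extend directly. It follows two branches through a degeneration, while a longer cycle involves several branches at once.

One may also ask whether the logarithm in Corollary \ref{log} is needed.

\begin{question}
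For ideals of big height two, is $\pd(S/\sqrt{\ini J})$ bounded by a function of $\pd(S/J)$ alone?
\end{question}

The ideals in Theorem \ref{sharp} behave badly for one order, but they may behave well for others. In generic coordinates there is nothing to ask, since the reduced initial ideal of an equidimensional ideal is then generated by variables. The following part of Question \ref{qmain} is left open.

\begin{question}
Is there a normal homogeneous prime $J$ of height at least three such that, in the given coordinates, $S/\sqrt{\ini J}$ fails $S_2$ for every monomial order?
\end{question}

Finally, Theorem \ref{matching} passes information from $\sqrt{\ini J}$ to $J$, and so it gives lower bounds for $\cd(J,S)$. The main algebraic problem of \cite{DHS} asks for upper bounds, and our results suggest the following form of it.

\begin{question}
Let $J$ have height $c$, and suppose that $S/J$ satisfies $S_2$. If $c=2$, is $\cd(J,S)=o(n)$? Does this hold at least when $S/J$ is $F$-pure?
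\end{question}

\begin{thebibliography}{DHS}

\bibitem[BS]{BS} M.~P. Brodmann and R.~Y. Sharp, \emph{Local cohomology: an algebraic introduction with geometric applications}, second edition, Cambridge University Press, 2013.

\bibitem[CV]{CV} A. Conca and M. Varbaro, \emph{Square-free Gr\"obner degenerations}, Invent. Math. \textbf{221} (2020), 713--730.

\bibitem[DHS]{DHS} H. Dao, C. Huneke and J. Schweig, \emph{Bounds on the regularity and projective dimension of ideals associated to graphs}, J. Algebraic Combin. \textbf{38} (2013), 37--55. Numbering follows the version of October 2011, arXiv:1110.2570.

\bibitem[DV]{DV} H. Dao and T. Vu, \emph{Regularity of linearly presented squarefree monomial ideals}, arXiv:2406.10595.

\bibitem[E]{E} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem[F]{F} G. Faltings, \emph{\"Uber lokale Kohomologiegruppen hoher Ordnung}, J. Reine Angew. Math. \textbf{313} (1980), 43--51.

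\bibitem[FH]{FH} W. Fulton and J. Hansen, \emph{A connectedness theorem for projective varieties, with applications to intersections and singularities of mappings}, Ann. of Math. \textbf{110} (1979), 159--166.

\bibitem[G]{G} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem[HW]{HW} H.~T. H\`a and R. Woodroofe, \emph{Results on the regularity of square-free monomial ideals}, Adv. in Appl. Math. \textbf{58} (2014), 21--36.

\bibitem[Ha]{Ha} R. Hartshorne, \emph{Complete intersections and connectedness}, Amer. J. Math. \textbf{84} (1962), 497--508.

\bibitem[KS]{KS} M. Kalkbrener and B. Sturmfels, \emph{Initial complexes of prime ideals}, Adv. Math. \textbf{116} (1995), 365--376.

\bibitem[L]{L} G. Lyubeznik, \emph{On the local cohomology modules $H^i_{\mathfrak a}(R)$ for ideals $\mathfrak a$ generated by monomials in an $R$-sequence}, in: Complete intersections, Lecture Notes in Math. 1092, Springer, 1984, 214--220.

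\bibitem[PS]{PS} C. Peskine and L. Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{42} (1973), 47--119.

\bibitem[Se]{Se} J.-P. Serre, \emph{Local algebra}, Springer, 2000.

\bibitem[St]{St} B. Sturmfels, \emph{Gr\"obner bases and convex polytopes}, University Lecture Series 8, Amer. Math. Soc., 1996.

\bibitem[Ta]{Ta} A. Taylor, \emph{The inverse Gr\"obner basis problem in codimension two}, J. Symbolic Comput. \textbf{33} (2002), 221--238.

\bibitem[Te]{Te} N. Terai, \emph{Alexander duality theorem and Stanley--Reisner rings}, S\=urikaisekikenky\=usho K\=oky\=uroku \textbf{1078} (1999), 174--184.

\bibitem[V]{V} M. Varbaro, \emph{Gr\"obner deformations, connectedness and cohomological dimension}, J. Algebra \textbf{322} (2009), 2492--2507.

\end{thebibliography}

\end{document}
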